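\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newcommand{\Hl}{{\cal H}}
\newcommand{\ad}{a^{\dagger}}

\begin{document}

\title{Can a nonlinear quantum oscillator be unstable for all times?\\
Quantum Lyapunov exponents of the kicked Kerr oscillator.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum Lyapunov exponents of the parametrically kicked Kerr
oscillator at fixed Planck constant, for infinite time and without any
cut-off. For a variation of the initial data generated by a polynomial of
degree $k$ we find the exponent
$\frac12\log[P_k(\cosh 2r)P_{k+1}(\cosh 2r)]$, where $r$ is the kick strength
and the $P_k$ are Legendre polynomials. For strong kicks the formula holds up
to $O(e^{-2r})$ in every state, for all Kerr phases outside a finite set
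modulo $\pi$. At a family of rational phases it is exact in norm. For every
$r>0$ it is a lower bound at generic parameters.
\end{abstract}

\maketitle

\section{Introduction.}

A classical motion is called irregular when small changes of its initial data
are amplified exponentially. Unitary evolution preserves distances between
state vectors, so in quantum mechanics such an amplification has to be sought
among the observables. This idea underlies the quantum Lyapunov exponents of
Majewski and Kuna \cite{MK}, of Emch, Narnhofer, Thirring and Sewell
\cite{ENTS}, and of Jauslin et al.\ \cite{JSGW} (see \cite{MM} for a
comparison). It also underlies the out-of-time-order commutator (OTOC)
\cite{LO}.

Positive exponents have been established for parametric oscillators and for
the configurational quantum cat \cite{JSGW,SJW}, whose Heisenberg equations
are linear. They also occur when a classical flow is carried by commuting
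coordinates \cite{CIS}. For more general Hamiltonians the recent theory of
Cotler and Hern\'andez \cite{CH} recovers the classical expansion rate, with
the limit $\hbar\to0$ taken before $t\to\infty$. At fixed $\hbar$ the
exponential growth of the OTOC is usually seen only up to the Ehrenfest time
(cf.\ \cite{RGG}). Exponential growth of the energy alone has been found over
long finite times near resonances of kicked rotors \cite{WGCG}, and under slow
cyclic driving \cite{Tur}.

The closest work to ours is that of Majewski \cite{Maj} (see also \cite{KM}).
He argued that irregular evolution of observables can coexist with regular
evolution of states. His nonlinear Hamiltonian example was the kicked Kerr
oscillator of Milburn and Holmes \cite{MH}. After cutting off the quadrature
operators and replacing the dynamics by an approximation, he obtained a
positive exponent for strong kicks and some values of the Kerr phase. To our
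knowledge, the exponents of the exact dynamics have not been determined, nor
proved to be positive.

We shall prove that {\it for strong kicks the exact dynamics of this oscillator
is exponentially sensitive in every state}, for all Kerr phases outside a
finite set modulo $\pi$, and we shall compute the exponents up to an
exponentially small error. The sensitivity to a displacement grows at about
three times the rate of the amplitude, and the sensitivity to the initial phase
at about five times that rate. No system with linear Heisenberg equations
behaves in this way. We also obtain exact values at rational phases, and
positivity for arbitrarily weak kicks at generic parameters.

Section II describes the model. Section III defines the exponents and states
the results. In Section IV we derive the basic inequality from the uncertainty
principle, and in Section V we apply it to commutators. Section VI treats
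rational phases and weak kicks. Examples and conclusions follow in Sections
VII and VIII. The standard facts which we use are listed in the Appendix.

\section{The model.}

We put $\hbar=1$, $a=(x+ip)/\sqrt2$, $N=\ad a$ and $R_\theta=e^{-i\theta N}$.
One period of the motion is given by
\begin{equation}
U=SD,\qquad D=e^{-i\mu N(N-1)/2-i\omega N},\qquad
S=e^{r(a^{\dagger2}-a^2)/2}.
\end{equation}
Here $\mu$ is the Kerr phase, $\omega$ is a detuning and $r>0$ is the kick
strength. The model of \cite{Maj} has $\omega=0$. We have
\begin{equation}
S^\dagger xS=e^rx,\qquad S^\dagger pS=e^{-r}p,\qquad
R_\theta^\dagger aR_\theta=e^{-i\theta}a .
\end{equation}
A polynomial will mean a polynomial in $x$ and $p$. Every polynomial $T$ is a
finite sum of polynomials $T_l$ with $[N,T_l]=-lT_l$. Acting on number states
one finds
\begin{equation}\label{kerr}
D^\dagger T_lD=e^{-i\mu l(l-1)/2-i\omega l}\,R_{l\mu}T_l .
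\end{equation}

A quadrature is an operator $X=\xi a+\bar\xi\ad$ with $\xi\ne0$. We write
$X(t)=U^{-t}XU^t$ for $t=0,1,2,\dots$ Since $S^\dagger XS=\alpha
a+\bar\alpha\ad$ with $\alpha\neq0$, formula (\ref{kerr}) gives the nonlinear
Heisenberg map
\begin{equation}\label{X1}
X(1)=\alpha_+R_\mu a+\alpha_-R_{-\mu}\ad,\qquad |\alpha_\pm|=|\alpha| .
\end{equation}

In place of a cut-off we use the scale of spaces $\Hl_k={\rm Dom}(N^{k/2})$,
with $\Hl_0=\Hl$. We norm them by $\|\psi\|_k^2=\langle\psi,Q_k\psi\rangle$,
where
\begin{equation}
Q_k=\sum_{j=0}^k\frac{j!}{2^j}\binom kj^2(\ad)^{k-j}a^{k-j}
\end{equation}
is the Weyl quantization of $((x^2+p^2)/2)^k$. It is a function of $N$
comparable to $(N+1)^k$, and $Q_1=N+\frac12$. The operators $D$ and $R_\theta$
are isometries of each $\Hl_k$, and $S^{\pm1}$ are bounded there.

Let $K$ be complex conjugation in the number basis. Then $KSK=S$ and
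$KDK=D^\dagger$, while $R_{\pi/2}SR_{\pi/2}^\dagger=S^\dagger$. Therefore
$\Theta=D^\dagger R_{\pi/2}K$ is an antilinear isometry of each $\Hl_k$ which
reverses time:
\begin{equation}\label{rev}
\Theta U\Theta^{-1}=U^{-1}.
\end{equation}

\section{Quantum Lyapunov exponents.}

Let us fix the following data:
\begin{enumerate}
\item a quadrature $X$ and an integer $k\ge0$;
\item if $k\ge1$, the Weyl quantization $B$ of a nonzero real homogeneous
polynomial of degree $k$.
\end{enumerate}
Put
\begin{equation}
A_t=X(t)\quad(k=0),\qquad A_t=[B,X(t)]\quad(k\ge1).
\end{equation}
This operator is bounded from $\Hl_{k+1}$ to $\Hl$, and $\|A_t\|$ will denote
the corresponding norm.

\begin{defn}
The lower quantum exponent in a state $\psi\in\Hl_{k+1}$ and the upper quantum
exponent are
\begin{equation}
\lambda_-(\psi)=\liminf_{t\to\infty}\frac1t\log\|A_t\psi\|,\qquad
\lambda_+=\limsup_{t\to\infty}\frac1t\log\|A_t\| .
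\end{equation}
\end{defn}

Clearly $\lambda_-(\psi)\le\lambda_+$. The definition covers three familiar
variations. Firstly, differentiating an evolved quadrature with respect to its
phase angle, as in \cite{Maj}, gives another evolved quadrature. This is the
case $k=0$. Secondly, a translation of the initial operators $x,p$ is generated
by a linear $B$. This is the case $k=1$, and $\|A_t\psi\|^2$ is then the OTOC.
Thirdly, one may rotate the initial operators, $a\mapsto e^{i\epsilon}a$,
inside the nonlinear solution $X(t)$. The derivative at $\epsilon=0$ is
$-i[N,X(t)]$, which is the case $k=2$, $B=Q_1$.

The results are expressed through Laplace's integral for the Legendre
polynomials,
\begin{equation}\label{leg}
L_k=P_k(\cosh2r)=\frac1{2\pi}\int_0^{2\pi}(\cosh2r+\sinh2r\cos\theta)^k\,d\theta .
\end{equation}
Jensen's inequality and the trivial upper bound give
$(\cosh2r)^k\le L_k\le e^{2kr}$. Hence
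\begin{equation}
\Lambda_k=\tfrac12\log(L_kL_{k+1})
\end{equation}
is positive for every $r>0$, and $\Lambda_k=(2k+1)r+O(1)$.

\begin{theo}\label{t1}
Let $\sin2j\mu\ne0$ for $j=1,\dots,k+1$. There are constants $r_0$ and $c$,
depending only on $\mu$, $k$ and $B$, such that for $r\ge r_0$, all $\omega$,
all $X$ and every nonzero $\psi\in\Hl_{k+1}$,
\begin{equation}
\Lambda_k-ce^{-2r}\le\lambda_-(\psi)\le\lambda_+\le\Lambda_k+ce^{-2r}.
\end{equation}
\end{theo}

In particular every irrational $\mu/\pi$ is allowed, with no Diophantine
condition. At rational phases we can remove the error. The word ``prevalent''
below is the usual substitute for ``almost every'' in infinite dimensions (see
the Appendix).

\begin{theo}\label{t2}
Let $\mu=2\pi u/q$, where $q>2k+2$ is a prime not dividing the integer $u$.
Let $2\varepsilon$ be the least of the numbers $|\cos(\omega+2\pi j/q)|$,
$0\le j<q$, and $|\sin(2\pi j/q)|$, $0<j<q$. If $\varepsilon e^r\ge2q$, then
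\begin{equation}
\lim_{t\to\infty}\frac1t\log\|A_t\|=\Lambda_k ,
\end{equation}
and $t^{-1}\log\|A_t\psi\|\to\Lambda_k$ for a prevalent set of
$\psi\in\Hl_{k+1}$.
\end{theo}

For $\omega=0$ one has $2\varepsilon\ge\sin(\pi/2q)\ge1/q$, so $e^r\ge4q^2$
suffices. The last result needs no lower bound on the kicks.

\begin{theo}\label{t3}
Fix any $r>0$ and the data $X$, $k$, $B$. For $(\mu,\omega)$ in a dense
$G_\delta$ subset of $\mathbb R^2$ one has
$\lambda_+\ge\lambda_-(\psi)\ge\Lambda_k>0$ for a prevalent set of
$\psi\in\Hl_{k+1}$.
\end{theo}

\section{Does the uncertainty principle enforce instability?}

Consider first the classical map, which rotates the amplitude $z$ by the angle
$\omega+\mu|z|^2$ and then squeezes it. There is a ray on which the squeezing
preserves length, and there it acts as a rotation by a fixed angle. If
$\mu\ne0$, the Kerr rotation cancels this angle for an unbounded sequence of
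values of $|z|$. Thus the classical map has fixed points of arbitrarily high
energy, for every $r$.

The quantum map behaves differently. By (\ref{kerr}), each term of an
observable which depends on the phase acquires a factor $R_{l\mu}$. Its
expectation is then an overlap between the state and a rotated copy of it. For
a state squeezed along a line this overlap is small, as the next lemma shows.

In this Section and the next, $c$ denotes positive constants which may change
from line to line. They, and the constants in $O(\cdot)$, {\it never depend on
$r$, $\omega$, $X$, $t$ or the state}. Computations are made on Schwartz
vectors, and the resulting estimates extend by continuity.

\begin{lem}\label{l1}
Let $k\ge1$, let $\sin\theta\ne0$ and let $T$ be a polynomial of degree at most
$2k$. There is a constant $c=c(k,\theta,T)$ such that
\begin{equation}\label{unc}
|\langle\varphi,R_\theta T\varphi\rangle|\le c\,\|\varphi\|_k\|p^k\varphi\|,
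\qquad\varphi\in\Hl_k .
\end{equation}
The same holds with $x$ in place of $p$. For $k=1$ and $T=a^2$ one may take
$c=\sqrt{10}/|\sin\theta|$.
\end{lem}

\begin{proof}
Write $R=R_\theta$ and $p'=R^\dagger pR=p\cos\theta-x\sin\theta$. The operators
$p',p$ have the same span as $x,p$, and their commutator is a scalar. So $RT$
is a linear combination of the operators
\[
R\,p'^{\,l}p^m=p^lRp^m,\qquad l+m\le2k .
\]
If $m\ge k$, then $l+m-k\le k$ and
\[
|\langle\varphi,p^lRp^m\varphi\rangle|\le
\|p^{m-k}R^\dagger p^l\varphi\|\,\|p^k\varphi\|\le c\|\varphi\|_k\|p^k\varphi\| .
\]
The case $l\ge k$ is symmetric. If $l,m<k$, the expectation is at most
$\|p^l\varphi\|\|p^m\varphi\|\le\|\varphi\|^2+\|p^k\varphi\|^2$. The
inequalities of Heisenberg and Jensen give
\begin{equation}\label{heis}
\|\varphi\|^2\le2^k\|x^k\varphi\|\,\|p^k\varphi\| ,
\end{equation}
and (\ref{unc}) follows. Conjugation by $R_{\pi/2}$ gives the version with $x$.

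For the last claim, the relations $pR=R(p\cos\theta-x\sin\theta)$ and
$xR=R(x\cos\theta+p\sin\theta)$ yield
\[
2\sin\theta\;aRa=e^{i\theta}xRp-e^{-i\theta}pRx-2\sin\theta\;pRp-iR .
\]
Also $aRa=e^{-i\theta}Ra^2$. Using (\ref{heis}) we get
\[
|\sin\theta|\,|\langle\varphi,Ra^2\varphi\rangle|\le
(2\|x\varphi\|+\|p\varphi\|)\|p\varphi\|\le\sqrt{10}\,\|\varphi\|_1\|p\varphi\| .
\qedhere
\]
\end{proof}

We can now relate the moments of the photon number at three successive times.

\begin{lem}\label{l2}
Let $k\ge1$ and $\sin2j\mu\ne0$ for $j=1,\dots,k$. There is a constant
$b=b(k,\mu)\ge1$ such that for $V=U$ and for $V=U^{-1}$,
\begin{equation}\label{three}
\bigl|\,\|V\varphi\|_k^2-L_k\|\varphi\|_k^2\,\bigr|\le
b\sqrt{L_k}\,\|\varphi\|_k\|V^{-1}\varphi\|_k,\qquad\varphi\in\Hl_k .
\end{equation}
For $k=1$ one may take $b=\sqrt{10}/|\sin2\mu|$.
\end{lem}

\begin{proof}
By (\ref{rev}) it suffices to take $V=U$. In terms of
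$z=(x+ip)/\sqrt2=|z|e^{i\vartheta}$, the Weyl symbol of $S^\dagger Q_kS$ is
\[
|z|^{2k}(\cosh2r+\sinh2r\cos2\vartheta)^k=\sum_{|j|\le k}c_j\,z^{k+j}\bar z^{k-j}.
\]
The $c_j$ are Fourier coefficients of a positive function, so
$|c_j|\le c_0=L_k$. The Weyl quantization $T_{2j}$ of $z^{k+j}\bar z^{k-j}$
satisfies $[N,T_{2j}]=-2jT_{2j}$, and $T_0=Q_k$. By (\ref{kerr}) and Lemma
\ref{l1}, the left side of (\ref{three}) is at most
\[
L_k\sum_{0<|j|\le k}|\langle\varphi,R_{2j\mu}T_{2j}\varphi\rangle|\le
cL_k\|\varphi\|_k\|p^k\varphi\| .
\]
The last factor is controlled by the preceding time:
\[
\|p^k\varphi\|=e^{-kr}\|p^kS^\dagger\varphi\|\le cL_k^{-1/2}\|U^{-1}\varphi\|_k .
\]
This proves (\ref{three}).

For $k=1$ the left side is at most
$\sinh2r\,|\langle\varphi,R_{2\mu}a^2\varphi\rangle|$. Moreover
$\|p\varphi\|\le\sqrt2e^{-r}\|U^{-1}\varphi\|_1$ and
$\sqrt2e^{-r}\sinh2r\le\sqrt{\cosh2r}$. The stated value of $b$ follows from
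Lemma \ref{l1}.
\end{proof}

We iterate (\ref{three}) in the manner of the invariant cone arguments of
classical dynamics (cf.\ \cite{Woj}).

\begin{prop}\label{p1}
In the setting of Lemma \ref{l2} let $L_k>4b^2$. For a nonzero $\psi\in\Hl_k$
put $E_t=\|V^t\psi\|_k^2$ and $\rho_t=E_t/E_{t-1}$.
\begin{enumerate}
\item[(i)] $E_t\le c(L_k+b)^tE_0$ for all $t\ge0$.
\item[(ii)] Suppose that $\rho_{t_0}\ge4b^2/L_k$, as is the case when
$\rho_{t_0}\ge1$. Then $\rho_t\ge L_k/2$ for $t>t_0$, and
$|\rho_t-L_k|\le\sqrt2\,b$ for $t>t_0+1$.
\item[(iii)] Such a time $t_0\ge1$ always exists.
\end{enumerate}
\end{prop}

\begin{proof}
We have $E_1\le ce^{2kr}E_0\le c2^kL_kE_0$ and
$E_{t+1}\le L_kE_t+b\sqrt{L_kE_tE_{t-1}}$. Part (i) follows by induction.

Dividing (\ref{three}) by $E_t$ gives
\[
|\rho_{t+1}-L_k|\le b\sqrt{L_k/\rho_t}\,.
\]
If $\rho_t\ge4b^2/L_k$, then $\rho_{t+1}\ge L_k/2>1$, so the hypothesis
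persists. If $\rho_t\ge L_k/2$, the right side is at most $\sqrt2\,b$. This
proves (ii).

If (iii) failed, $E_t$ would tend to zero geometrically. This is impossible,
because $Q_k\ge k!\,2^{-k}$ and $V$ is unitary.
\end{proof}

Thus {\it no state can stay on a contracting direction}: the zero-point energy
forbids it.

\section{Sensitivity of the quadratures.}

We now prove Theorem \ref{t1}. The vector $BX(t)\psi$ arises by evolving $\psi$
forward, applying $X$, evolving backward and applying $B$. This reading of an
OTOC is familiar (see e.g.\ \cite{Zhao} for a mean-field model). What we have
to show is that applying $X$ destroys the reversal, so that the backward
evolution expands at the full rate too.

Let $b$ be the largest of the constants of Lemma \ref{l2} for the indices
$1,\dots,k+1$. We take $r$ so large that Proposition \ref{p1} applies to all
of them, and we shall enlarge $r_0$ finitely many times.

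\subsection{The upper bound}

For $k\ge1$, Proposition \ref{p1}(i) gives
\begin{align}
\|BU^{-t}XU^t\psi\|&\le c|\xi|\,[(L_k+b)(L_{k+1}+b)]^{t/2}\|\psi\|_{k+1},\\
\|U^{-t}XU^tB\psi\|&\le c|\xi|\,(L_1+b)^{t/2}\|\psi\|_{k+1}.\label{minor}
\end{align}
For $k=0$ we need only (\ref{minor}), with $B=1$. Since $L_j\ge L_1\ge e^{2r}/2$
for $j\ge1$, we obtain $\lambda_+\le\Lambda_k+ce^{-2r}$.

\subsection{The forward evolution}

Put $\varphi=U^{t-1}\psi/\|U^{t-1}\psi\|_{k+1}$. By Proposition \ref{p1}, for
all large $t$,
\[
\|S^\dagger\varphi\|_{k+1}=\|U^{-1}\varphi\|_{k+1}\le(2/L_{k+1})^{1/2}.
\]
Hence for $i+j\le k+1$,
\begin{equation}\label{mono}
\|x^ip^j\varphi\|=e^{(i-j)r}\|x^ip^jS^\dagger\varphi\|\le ce^{(i-j-k-1)r}.
\end{equation}
All these norms are $O(e^{-r})$, except $\|x^{k+1}\varphi\|$. Their sum is
comparable to $\|\varphi\|_{k+1}=1$. Therefore $\|x^{k+1}\varphi\|\ge1/c$ for
large $r$.

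Let $\chi=X(1)\varphi/|\alpha|$. By (\ref{X1}) we have $\|\chi\|_k\le c$ and
\[
\|p^k\chi\|^2\ge\|p^kR_\mu a\varphi\|^2
-2|\langle\varphi,aR_\mu p^{2k}R_\mu a\varphi\rangle| .
\]
The operator in the last term has the form $R_{2\mu}T$, where $T$ is a
polynomial of degree $2k+2$. By Lemma \ref{l1} and (\ref{mono}) this term is
$O(e^{-r})$. For the first term (\ref{mono}) gives
\[
\|p^kR_\mu a\varphi\|=\|(p\cos\mu-x\sin\mu)^ka\varphi\|
=2^{-1/2}|\sin\mu|^k\|x^{k+1}\varphi\|+O(e^{-r}).
\]
Since $\sin\mu\neq0$, we conclude that for large $r$
\begin{equation}\label{turn}
\|p^k\chi\|\ge1/c .
\end{equation}
With $\chi_m=U^{-m}\chi$ we have
\begin{equation}\label{echo}
X(t)\psi=|\alpha|\,\|U^{t-1}\psi\|_{k+1}\;\chi_{t-1}.
\end{equation}
If $k=0$, then (\ref{turn}), (\ref{echo}) and Proposition \ref{p1} give
$\lambda_-(\psi)\ge\frac12\log(L_1-2b)$, which finishes this case.

\subsection{The backward evolution}

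Let $k\ge1$. By (\ref{turn}), for large $r$,
\[
\|\chi_1\|_k\ge c^{-1}\|p^kS^\dagger\chi\|=c^{-1}e^{kr}\|p^k\chi\|\ge\|\chi\|_k .
\]
So Proposition \ref{p1}(ii) applies to $\chi$ and $V=U^{-1}$ with $t_0=1$,
{\it independently of $t$}. As $\|\chi\|_k\ge1/c$ by (\ref{turn}), we get for
$m\ge2$
\begin{equation}\label{back}
\|\chi_m\|_k^2\ge\tfrac12L_k\|\chi_{m-1}\|_k^2\ge\tfrac12L_k\|\chi\|_k^2,
\qquad \|\chi_m\|_k^2\ge c^{-1}(L_k-2b)^{m-2}.
\end{equation}

It remains to compare $\|B\chi_m\|$ with $\|\chi_m\|_k$. The polynomial $B^2$
is even, so $B^2=\sum_{|j|\le k}T_{2j}$ in the notation of (\ref{kerr}). Here
$T_0$ is a polynomial in $N$ of degree $k$. Its leading coefficient is the mean
over $|z|=1$ of the squared symbol of $B$, which is positive. Thus
$T_0\ge c^{-1}Q_k-c$.

Write $\chi_m=D^\dagger\eta$ with $\eta=S^\dagger\chi_{m-1}$. We apply
(\ref{kerr}) with the signs of $\mu$ and $\omega$ reversed, and then Lemma
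\ref{l1} with $x$ in place of $p$. This gives
\[
\|B\chi_m\|^2\ge c^{-1}\|\eta\|_k^2-c\|\eta\|^2-c\|\eta\|_k\|x^k\eta\| .
\]
Now $\|\eta\|_k=\|\chi_m\|_k$. By (\ref{back}), both $\|\eta\|=\|\chi\|$ and
$\|x^k\eta\|=e^{-kr}\|x^k\chi_{m-1}\|$ are at most $ce^{-r}\|\chi_m\|_k$. Hence
$\|B\chi_m\|\ge c^{-1}\|\chi_m\|_k$ for large $r$ and all $m\ge2$.

Combining this with (\ref{echo}), (\ref{back}) and Proposition \ref{p1} for the
index $k+1$, we obtain
\[
\liminf_{t\to\infty}\frac1t\log\|BX(t)\psi\|\ge
\tfrac12\log[(L_k-2b)(L_{k+1}-2b)]\ge\Lambda_k-ce^{-2r}.
\]
For large $r$ the other term of the commutator has a strictly smaller growth
rate, by (\ref{minor}). Theorem \ref{t1} is proved.

\section{Rational Kerr phases and weak kicks.}

In this Section constants may depend on $r$. Let $\mu=2\pi u/q$, where $q>2k+2$
is a prime not dividing $u$. The sequence $e^{-i\mu n(n-1)/2}$ has period $q$,
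and its Fourier coefficients are Gauss sums. This gives the fractional revival
formula (cf.\ \cite{AP})
\begin{equation}
D=\sum_{j=0}^{q-1}d_jR_{\theta_j},\qquad
\theta_j=\omega+2\pi j/q,\qquad|d_j|=q^{-1/2}.
\end{equation}
The operators $R_\theta$ and $S$ implement the real-linear maps
$\kappa_\theta z=e^{-i\theta}z$ and $sz=z\cosh r+\bar z\sinh r$ of the plane.
For a word $J=(j_1,\dots,j_m)$ put
\[
g_J=s\kappa_{\theta_{j_m}}\cdots s\kappa_{\theta_{j_1}},\qquad
M_J=SR_{\theta_{j_m}}\cdots SR_{\theta_{j_1}},\qquad
d_J=d_{j_1}\cdots d_{j_m}.
\]
Then $U^m=\sum_Jd_JM_J$. We write $\mathbb E$ for the uniform average over
words. For trigonometric polynomials of degree less than $q$, the average over
the $\theta_j$ equals the average over the circle. So (\ref{leg}) gives, for
$l\le k+1$,
\begin{equation}\label{avg}
\frac1q\sum_j|s^{\pm1}\kappa_{\theta_j}^{\pm1}z|^{2l}=L_l|z|^{2l},\qquad
\mathbb E\,|g_Jz|^{2l}=L_l^m|z|^{2l}.
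\end{equation}

\subsection{A lower bound from coherent states}

\begin{lem}\label{l3}
There are $\delta>0$ and $t_1\ge2$, depending only on $r$, $X$, $k$ and $B$,
with the following property. Let $t=m+1\ge t_1$, and suppose that the $2q^{2m}$
maps
\begin{equation}\label{gam}
\gamma=g_{J'}^{-1}\kappa_{\pm\mu}\,g_J ,
\end{equation}
with $J,J'$ of length $m$, are pairwise distinct. Then
$\|A_t\|>\delta e^{\Lambda_kt}$.
\end{lem}

\begin{proof}
Put $\ell_+=\alpha_+a$ and $\ell_-=\alpha_-\ad$. By (\ref{X1}),
\[
X(t)=\sum_{J,J',\pm}\bar d_{J'}d_J\,M_{J'}^\dagger R_{\pm\mu}\ell_\pm M_J .
\]
We apply $A_t$ to the coherent state $W(yz)|0\rangle$, where $W$ is the
displacement operator, $|z|=1$ and $y\to+\infty$. The norm of this state in
$\Hl_{k+1}$ is $y^{k+1}(1+o(1))$. We denote symbols by $B(z)$ and
$\ell_\pm(z)$. Let $\Delta=B(\gamma z)-B(z)$ if $k\ge1$, and $\Delta=1$ if
$k=0$. Moving $W$ to the left, we find that the term $(J,J',\pm)$ contributes
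\[
y^{k+1}\,\bar d_{J'}d_J\,\Delta\,\ell_\pm(g_Jz)\;
W(y\gamma z)M_{J'}^\dagger R_{\pm\mu}M_J|0\rangle+O(y^k).
\]
For all but finitely many $z$ the points $\gamma z$ are distinct. For such $z$
the unit vectors in this formula become orthogonal as $y\to\infty$. Keeping
only the sign $+$, we get
\[
\|A_t\|^2\ge|\alpha|^2\,\mathbb E\bigl[\Delta^2|g_Jz|^2\bigr].
\]
For $k=0$ the right side is $|\alpha|^2L_1^m$, as required.

For $k\ge1$ let $\beta>0$ be the mean of $B(z)^2$ over the unit circle.
Averaging successively over $j_1',\dots,j_m'$ gives
\[
\mathbb E_{J'}B(\gamma z)^2=\beta L_k^{m-1}|s^{-1}\kappa_\mu g_Jz|^{2k}
\ge\beta e^{-2kr}L_k^{m-1}|g_Jz|^{2k}.
\]
Since $\Delta^2\ge\frac12B(\gamma z)^2-B(z)^2$, formula (\ref{avg}) yields
\[
\mathbb E\bigl[\Delta^2|g_Jz|^2\bigr]\ge
\tfrac12\beta e^{-2kr}L_k^{m-1}L_{k+1}^m-L_1^m\max_{|z|=1}B(z)^2 .
\]
As $L_kL_{k+1}>L_1$, the claim follows.
\end{proof}

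The next lemma passes from norms to states. It is valid for any $\mu$ and
$\omega$.

\begin{lem}\label{l4}
If $\|A_t\|>\delta e^{\Lambda_kt}$ for all $t\ge t_1$, then
$\lambda_-(\psi)\ge\Lambda_k$ for a prevalent set of $\psi\in\Hl_{k+1}$.
\end{lem}

\begin{proof}
Choose unit vectors $v_t\in\Hl_{k+1}$ with $\|A_tv_t\|>\delta e^{\Lambda_kt}$.
Let $v=\sum_{t\ge t_1}t^{-2}y_tv_t$, where the $y_t$ are independent and
uniform on $[-1,1]$. The law of $v$ has compact support. Fix $\psi$ and all the
variables except $y_t$. The values of $y_t$ for which
$\|A_t(\psi+v)\|<t^{-4}\delta e^{\Lambda_kt}$ form a set of diameter at most
$2t^{-2}$. So this event has probability at most $t^{-2}$. By the
Borel--Cantelli lemma, $\lambda_-(\psi+v)\ge\Lambda_k$ almost surely.
\end{proof}

\subsection{Exact exponents}

We prove Theorem \ref{t2}. Put $g=s\kappa_\omega$ and
$\kappa=\kappa_{2\pi/q}$. The first step is the classical ping-pong argument.
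Consider a word in $g^{\pm1}$ and $\kappa$ which is reduced in the free product
$\mathbb Z*\mathbb Z_q$ and contains $n\ge1$ letters $g^{\pm1}$. We claim that
the map it defines has
\begin{equation}\label{ping}
\text{norm}\ \ge(\varepsilon e^r)^n\ge(2q)^n .
\end{equation}
Indeed, this map is a product of $n$ factors $s^{\pm1}$ and of rotations.
Between factors of equal sign the angle is some $\pm\theta_j$. Between factors
of opposite sign it is $2\pi j/q$ with $0<j<q$. The maps $s$ and $s^{-1}$
expand the real and the imaginary axis respectively. Thus each rotation takes a
unit vector of one expanding axis to a vector whose component along the next
has modulus at least $2\varepsilon$. If we start within an angle $\varepsilon$
of the first axis, that modulus is still at least $\varepsilon$. The next
factor then stretches the vector by at least $\varepsilon e^r$. It also leaves
it within an angle $e^{-2r}/\varepsilon\le\varepsilon$ of its own axis.
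Induction proves (\ref{ping}).

It follows that $g$ and $\kappa$ generate the free product. The maps
(\ref{gam}) are given by the distinct reduced words
\[
\kappa^{-j_1'}g^{-1}\cdots\kappa^{-j_m'}g^{-1}\,\kappa^{\pm u}\,
g\kappa^{j_m}\cdots g\kappa^{j_1}.
\]
Lemmas \ref{l3} and \ref{l4} therefore give the lower bounds of the theorem.

For the upper bound let $\Pi$ be the unitary representation of the free group
on $q$ generators which sends them to
\[
R_{2\pi j/q}\,SR_\omega\,R_{-2\pi j/q},\qquad 0\le j<q .
\]
By (\ref{ping}) and (\ref{decay}), the matrix element of a reduced word of
length $n$ between two fixed number states is $O((2q)^{-n/2})$. There are
$2q(2q-1)^{n-1}$ such words, so these matrix elements are square summable.
Hence Haagerup's inequality (\ref{haag}) holds for $\Pi$.

Moving the powers of $R_{2\pi/q}$ to the right, we can write
$M_J=\Pi(w_J)R_{2\pi\sigma_J/q}$. Here $w_J$ is a positive word of length $m$
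and $\sigma_J\in\mathbb Z_q$. The pair $(w_J,\sigma_J)$ records all the sums
$j_m+\dots+j_i$ modulo $q$, so it determines $J$. Splitting according to
$\sigma_J$, we obtain for any numbers $f_J$
\begin{equation}\label{sum}
\Bigl\|\sum_Jf_JM_J\Bigr\|\le\sqrt q\,(m+1)\Bigl(\sum_J|f_J|^2\Bigr)^{1/2}.
\end{equation}

Let $i+j\le l\le k+1$. Then
\[
x^ip^jU^m=\sum_Jd_JM_J\,(M_J^\dagger x^ip^jM_J).
\]
The last factor is a polynomial of degree at most $l$, with coefficients
$O(\|g_J\|^l)$. We expand it in ordered monomials and apply (\ref{sum}) to each
of them. By (\ref{avg}) we have $\mathbb E\|g_J\|^{2l}\le cL_l^m$, and so
\[
\|U^m\psi\|_l\le c(m+1)L_l^{m/2}\|\psi\|_l .
\]
By (\ref{rev}) the same holds for $U^{-m}$. As in Section V\,A we conclude that
$\|A_t\|\le c(t+1)^2e^{\Lambda_kt}$. Theorem \ref{t2} is proved.

\subsection{Arbitrary kicks}

For small $r$ the ping-pong argument is not available. We separate the maps
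(\ref{gam}) by their dependence on $\omega$ instead, using Schur's algorithm
\cite{Sch}.

\begin{lem}\label{l5}
Fix $r>0$. For all odd primes $q$ with at most one exception, all $u$ prime to
$q$ and all $m\ge1$, the maps (\ref{gam}) are pairwise distinct except at
finitely many $\omega$ modulo $2\pi$.
\end{lem}

\begin{proof}
We let the maps act on columns $(z,\bar z)^T$, and put $\zeta=e^{i\omega}$ and
$e_j=e^{4\pi ij/q}$. The entries of $\gamma$ are Laurent polynomials in
$\zeta$. So it suffices to recover $(J,J',\pm)$ from the function
$\gamma(\zeta)$. The $e_j$ are distinct because $q$ is odd.

Call $f=v_2/v_1$ the slope of a row $(v_1,v_2)$. Right multiplication by
$\kappa_{\theta_j}$ and by $s$ changes the slope to
\[
\zeta^2e_jf\qquad\text{and}\qquad\Phi(f)=\frac{\tanh r+f}{1+f\tanh r}
\]
respectively. Let us follow the row $(0,1)$ through the product
\[
\gamma=\bigl(\kappa_{\theta_{j_1'}}^{-1}s^{-1}\cdots s^{-1}\kappa_{\theta_{j_m'}}^{-1}\bigr)
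\bigl(s^{-1}\kappa_{\pm\mu}s\bigr)
\bigl(\kappa_{\theta_{j_m}}s\cdots s\kappa_{\theta_{j_1}}\bigr).
\]
After the first bracket the reciprocal slope is a rational function vanishing
at $\zeta=0$. After the second, the slope is therefore a rational function
$f_0$ whose value at $0$ is the slope of the second row of
$s^{-1}\kappa_{\pm\mu}s$. This value is
\[
\nu_\pm=\frac{\cosh2r\mp i\cot\mu}{\sinh2r}\neq0 .
\]
The second row of $\gamma$ then has slope
\[
F=\zeta^2e_{j_1}\Phi\bigl(\zeta^2e_{j_2}\Phi(\cdots\Phi(\zeta^2e_{j_m}f_0)\cdots)\bigr).
\]
If $m\ge2$, the value of $F/\zeta^2$ at $0$ is $e_{j_1}\tanh r$, which
determines $j_1$. We divide by $\zeta^2e_{j_1}$, apply $\Phi^{-1}$ and repeat.
In this way we recover $j_1,\dots,j_{m-1}$ and finally $e_{j_m}\nu_\pm$.

Suppose that $\nu_+/\nu_-$ is not a $q$-th root of unity. Then $j_m$ and the
sign are determined, and hence so is $g_{J'}$. The slope of the first row of
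$g_{J'}$ has the same form as $F$, with $f_0=\tanh r$. It determines $J'$.

Suppose instead that $\eta_1=\nu_+/\nu_-$ is a $q$-th root of unity. It differs
from $1$, since $\cot\mu\ne0$. With $\eta_2=e^{2i\mu}$ we find
\[
\cosh2r=\frac{(1+\eta_1)(1+\eta_2)}{(1-\eta_1)(1-\eta_2)} .
\]
In the $q$-th cyclotomic field $1+\eta_i$ has norm $1$ and $1-\eta_i$ has norm
$q$. So $\cosh2r$ is algebraic, and a positive integer power of the product of
its conjugates equals $q^{-2}$. For a given $r$ this can happen for at most one
prime.
\end{proof}

Now we prove Theorem \ref{t3}. For $t\ge t_1$ let ${\cal O}_t$ be the set of
all $(\mu,\omega)\in\mathbb R^2$ for which $\|A_t\|>\delta e^{\Lambda_kt}$. The
isometry $D$ of $\Hl_l$ depends strongly continuously on $(\mu,\omega)$. Hence
$\|A_t\psi\|$ is continuous for each $\psi\in\Hl_{k+1}$, and ${\cal O}_t$ is
open. It is dense by Lemmas \ref{l3} and \ref{l5}, because $\delta$ and $t_1$
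do not depend on $q$, $u$ or $\omega$. By Baire's theorem
$\bigcap_{t\ge t_1}{\cal O}_t$ is a dense $G_\delta$ set. Lemma \ref{l4}
completes the proof.

\section{Examples.}

{\bf (1)} Put $C=\cosh2r$. For the three variations described in Section III
the exponents are
\begin{align}
X(t):&\quad\Lambda_0=\tfrac12\log C,\nonumber\\
[p,X(t)]:&\quad\Lambda_1=\tfrac12\log\frac{C(3C^2-1)}2,\\
[N,X(t)]:&\quad\Lambda_2=\tfrac12\log\frac{C(3C^2-1)(5C^2-3)}4 .\nonumber
\end{align}
Theorem \ref{t1} applies when $\sin2\mu\ne0$, $\sin4\mu\ne0$ and
$\sin4\mu\sin6\mu\ne0$ respectively. Its bounds hold equally for
$({\rm Tr}\,A_t\varrho A_t^\dagger)^{1/2}$, where $\varrho$ is any density
matrix with ${\rm Tr}\,\varrho N^{k+1}<\infty$. For the lower bound one keeps a
single eigenvector of $\varrho$, and for the upper bound one uses $\|A_t\|$.
Thermal states of the free oscillator are included.

{\bf (2)} For the mean energy $E_t=\langle U^t\psi,(N+\frac12)U^t\psi\rangle$
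all the constants are explicit. Let $\cosh2r>40/\sin^22\mu$. By Proposition
\ref{p1}, every state of finite energy satisfies
\begin{equation}
\Bigl|\frac{E_{t+1}}{E_t}-\cosh2r\Bigr|\le\frac{\sqrt{20}}{|\sin2\mu|}
\end{equation}
for all large $t$. In particular $U$ has no eigenvector of finite energy,
although the classical map has infinitely many fixed points.

{\bf (3)} The condition $\sin2\mu\ne0$ cannot be dropped. Let $\sin2\mu=0$ and
$\mu+2\omega=\pi$. Then $D=R_{\pi/2}$ on even states, and so $U^2=1$ there. For
these states $\|X(t)\psi\|$ is bounded, whatever the value of $r$.

{\bf (4)} For a quadratic Hamiltonian $X(t)$ is a linear combination of $x$ and
$p$. Then $\|[B,X(t)]\|\le c\|X(t)\|$, in the norms of Section III, for every
$B$. So the sensitivity of a parametric oscillator never outgrows its
amplitude. For the Kerr oscillator, Theorem \ref{t1} shows that the ratio
$\|[B,X(t)]\psi\|/\|X(t)\psi\|$ itself grows exponentially, at the rate
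$2kr+O(1)$.

\section{Conclusions.}

The coexistence of irregular observables with unitary evolution of states,
proposed in \cite{Maj}, holds for the exact dynamics of a nonlinear oscillator.
For strong kicks it holds in every state with the required finite moment, and
it does not end at any Ehrenfest time. The mechanism is of quantum origin,
since inequality (\ref{three}) would fail at the classical fixed points for
large $r$.

Some questions remain open. For irrational $\mu/\pi$ we have not shown that the
limits exist, only that all limit points lie within $O(e^{-2r})$ of
$\Lambda_k$. Theorem \ref{t3} concerns parameters which are generic in the
sense of category, and says nothing about Lebesgue measure. Finally, the motion
is unbounded and we have proved no ergodic property. The results therefore
establish irregular motion, and not chaos in the stricter sense of \cite{Maj},
which also asks for compactness and ergodicity.

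\section{Appendix.}

The first three items are standard (see e.g.\ \cite{Fol}).

\begin{itemize}
\item Schwartz vectors are dense in $\Hl_k$. The norm $\|\psi\|_k$ is
equivalent to $\sum_{i+j\le k}\|x^ip^j\psi\|$. Consequently
$\|S^{\pm1}\psi\|_k\le c_ke^{kr}\|\psi\|_k$. A polynomial of degree $l$ is
bounded from $\Hl_{k+l}$ to $\Hl_k$. One of degree at most $2k$ defines a
bounded form on $\Hl_k$.

\item The displacement operators $W(z)=e^{z\ad-\bar za}$ satisfy
$W(z)^\dagger aW(z)=a+z$, and they tend weakly to zero as $|z|\to\infty$. Let
$M$ be a product of rotations and squeezings, and let $g$ be the corresponding
product of linear maps. Then $MW(z)=W(gz)M$. If $T$ has Weyl symbol $T(z)$, then
$M^\dagger TM$ has Weyl symbol $T(gz)$.

\item Up to a phase, such an $M$ is a dilation by $\|g\|$ placed between two
rotations. For Hermite functions $h_i,h_j$ this gives
\begin{equation}\label{decay}
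|\langle h_i,Mh_j\rangle|\le\|g\|^{-1/2}\|h_i\|_{L^1}\|h_j\|_{L^\infty}.
\end{equation}

\item {\em Theorem (\cite{CHH}, \cite{Haa}).} Let $\Pi$ be a unitary
representation of a finitely generated free group. Suppose that its matrix
elements are square summable for a dense subspace of vectors. If $f$ is
supported on reduced words of length $m$, then
\begin{equation}\label{haag}
\Bigl\|\sum_wf(w)\Pi(w)\Bigr\|\le(m+1)\|f\|_{\ell^2}.
\end{equation}
Indeed, by \cite{CHH} the left side is at most the corresponding norm in the
regular representation, for which the bound is proved in \cite{Haa}.

\item {\em Definition (\cite{HSY}).} A Borel subset of a separable Banach space
is prevalent if there is a random vector $v$, with compactly supported law,
such that for every $\psi$ the vector $\psi+v$ lies in the set almost surely.
Prevalent sets are dense. In finite dimensions they are the sets of full
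Lebesgue measure.
\end{itemize}

\end{document}
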